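\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcounter{statement}
\newtheorem{conjecture}[statement]{Conjecture}
\newtheorem{corollary}[statement]{Corollary}
\newtheorem{definition}[statement]{Definition}
\newtheorem{lemma}[statement]{Lemma}
\newtheorem{proposition}[statement]{Proposition}
\newtheorem{theorem}[statement]{Theorem}

\newcommand{\Mcg}{\textnormal{Mcg}}
\newcommand{\Out}{\textnormal{Out}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\step}[2]{\par\smallskip\textbf{#1:} \textit{#2}\par\smallskip}

\title[CSP for overlapping supports]{Congruence subgroup property for subgroups of Mapping Class Groups with overlapping supports}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Klukowski showed that the Congruence Subgroup Property survives when groups of mapping classes supported on disjoint subsurfaces are combined. We prove two combination theorems in which the supports cross, both valid in every genus. First, a finite-index subgroup of a subsurface group and a power of a sufficiently complicated Dehn twist generate a free product whose congruence topology is determined by that of the subsurface group. This gives the Congruence Subgroup Property for free products of groups supported on overlapping subsurfaces. Second, suitable powers of any finitely many Dehn twists generate a subgroup with the Congruence Subgroup Property.
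\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a connected oriented surface of finite type, without boundary and with $\chi(\Sigma)<0$. Its Mapping Class Group $\Mcg(\Sigma)$ acts by outer automorphisms on each finite characteristic quotient $Q$ of $\pi_1\Sigma$. The kernels of the maps $\Mcg(\Sigma)\to\Out(Q)$ are the \emph{principal congruence subgroups}. Ivanov asked whether they account for all finite quotients.

\begin{conjecture}\label{conj:csp}
Every finite-index subgroup of $\Mcg(\Sigma)$ contains a principal congruence subgroup.
\end{conjecture}

This is known in genus at most 2 \cite{DDH,Asada,Boggi09}, and it appears as an open question for higher genus in \cite[Question 9.6]{DGS}. Wilton \cite{Wilton} deduced it from residual finiteness of all hyperbolic groups, but a counterexample to that hypothesis has since been announced \cite{OpenAI}. Unconditional progress has come from posing the question for subgroups, such as point-pushing subgroups \cite{McReynolds}, centralisers of finite groups \cite{Boggi24} and subsurface subgroups \cite{Klukowski}.

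\begin{definition}
Let $\Lambda\leq\Mcg(\Sigma)$. A subgroup of $\Lambda$ is a \emph{congruence subgroup} if it contains $\Lambda\cap\Delta$ for some principal congruence subgroup $\Delta$. We say that $\Lambda$ has the \emph{congruence subgroup property (CSP)} if all its finite-index subgroups are congruence subgroups.
\end{definition}

Our starting point is the gluing theorem of Klukowski \cite[Theorem 8]{Klukowski}. It says that if $\Sigma$ is cut into subsurfaces $\Sigma_i$, and $\Lambda_i\leq\Mcg(\Sigma_i)$ have CSP with respect to $\pi_1\Sigma_i$, then the subgroup of $\Mcg(\Sigma)$ they generate has CSP. There the supports are disjoint, so the factors commute and the resulting group preserves a multicurve. This article has two main theorems, and in both the supports intersect.

\subsection{Free products of subsurface subgroups}

Call a subsurface $Y\subset\Sigma$ \emph{admissible} if $Y$ and its complement are non-empty and all their components have negative Euler characteristic. For example, $Y$ can be the union of any non-empty proper subfamily of the pieces cut out by a multicurve. The group $\Mcg(Y)$, whose elements fix $\partial Y$ pointwise, embeds in $\Mcg(\Sigma)$ \cite[Theorem 3.18]{FM}.

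\begin{definition}
Let $a$ be a simple closed curve in minimal position with $\partial Y$. We say that $a$ \emph{triply fills} $Y$ if the arcs of $a\cap Y$ that occur in at least three parallel copies cut $Y$ into discs and once-punctured discs.
\end{definition}

This holds for the image of any curve under all large powers of any pseudo-Anosov class (Lemma \ref{lmm:generic}).

\begin{theorem}\label{thm:free}
Let $Y\subset\Sigma$ be admissible and let $a$ triply fill $Y$. There are a finite-index subgroup $\Theta\leq\Mcg(Y)$ and an integer $N_0\geqslant1$ such that the following hold for $t=T_a^N$, where $N$ is any positive multiple of $N_0$.
\begin{enumerate}
\item The group $\langle\Theta,t\rangle$ is the free product $\Theta*\langle t\rangle$.
\item A finite-index normal subgroup $\Gamma\triangleleft\langle\Theta,t\rangle$ is a congruence subgroup if and only if $\Gamma\cap\Theta$ is a congruence subgroup of $\Theta$.
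\end{enumerate}
\end{theorem}

Nothing is assumed about CSP for $\Mcg(Y)$. The theorem says that the closure of $\langle\Theta,t\rangle$ in $\Out(\widehat{\pi_1\Sigma})$ is the free profinite product of the closure of $\Theta$ with $\widehat\Z$. It yields a gluing theorem for the overlapping subsurfaces $t^j(Y)$.

\begin{corollary}\label{cor:free}
In the setting of Theorem \ref{thm:free}, suppose that $\Lambda_0,\dots,\Lambda_m\leq\Theta$ have CSP. Then the groups
\[
\langle\Lambda_0,t\rangle\cong\Lambda_0*\Z,\qquad
\langle\Lambda_0,\ t\Lambda_1t^{-1},\dots,t^m\Lambda_mt^{-m}\rangle\cong\Lambda_0*\dots*\Lambda_m
\]
have CSP.
\end{corollary}

CSP passes to finite-index subgroups. So each $\Lambda_j$ may be the intersection of $\Theta$ with any group that Klukowski's theorem produces from pieces of $Y$. The outcome need not preserve a multicurve.

\begin{corollary}\label{cor:genus2}
Let $\Sigma$ be closed of genus at least 3, and let $Y$ be a subsurface of genus 2 with one boundary component. Some finite-index subgroup of $\Mcg(Y)$ is a free factor of a subgroup of $\Mcg(\Sigma)$ that has CSP and contains pseudo-Anosov classes.
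\end{corollary}

\subsection{Intersecting Dehn twists}

When all supports are annuli, we need no assumption on how they meet. Given distinct essential simple closed curves $a_1,\dots,a_n$, let
\[
A=\langle s_1,\dots,s_n\mid [s_i,s_j]=1\text{ whenever $a_i$ and $a_j$ are disjoint}\rangle .
\]

\begin{theorem}\label{thm:twists}
There is $N_0\geqslant1$ such that, for every positive multiple $N$ of $N_0$, the map $A\to\Mcg(\Sigma)$ given by $s_i\mapsto T_{a_i}^N$ is injective and its image has CSP.
\end{theorem}

Injectivity is a theorem of Koberda \cite{Koberda}, who proved it for all large $N$; see \cite{CP} for an earlier case. The new assertion is CSP, which \cite[Lemma 22]{Klukowski} gives for disjoint curves. Theorem \ref{thm:twists} can be applied inside a piece $\Sigma_i$ of Klukowski's theorem. Hence disjointness can be dropped there for annular supports, provided they cross only each other and we pass to powers.

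\subsection{What is not proved}

We do not settle Conjecture \ref{conj:csp}. For closed surfaces it is the CSP assertion of Theorem \ref{thm:twists} with $N=1$, and our method needs powers. Theorem \ref{thm:free} also needs the finite-index subgroup $\Theta$, and it does not allow annuli in the complement of $Y$. In particular it does not cover full curve stabilisers.

\subsection{Outline}

Section \ref{sec:sc} contains a small cancellation lemma whose exponent does not depend on the finite group involved. Section \ref{sec:background} recalls cocycles and builds covers containing a prescribed pattern of curves. Section \ref{sec:local} combines these to show that, in such a cover, all twisting outside the pattern can be ignored. Theorems \ref{thm:free} and \ref{thm:twists} are proved in Sections \ref{sec:free} and \ref{sec:twists} by choosing suitable patterns. The corollaries are deduced in Section \ref{sec:applications}.

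Reading off a mapping class from the holonomy of a path goes back to the point-pushing arguments of \cite{DDH,Asada,McReynolds}. Controlling orders of curves in finite quotients is in the spirit of Wise's omnipotence \cite{Wise}, which is also central to \cite{Wilton}.

\section{A uniform small cancellation lemma}\label{sec:sc}

We use two facts about the quotient of a free product of two finite groups by a finite $C'(1/6)$ set of relators. The factors embed in it \cite[Corollary V.9.4]{LS}. It is also residually finite, by \cite[Theorem 4]{MS}, which rests on \cite{Agol}; see also \cite[Theorem 1.1]{EN}.

\begin{lemma}\label{lmm:sc}
Let $C=\langle z\rangle$ be cyclic of odd prime order $\ell$, let $L\geqslant2$, and put $k=100\ell L$. For every finite group $G$ there is a homomorphism from $G*C$ to a finite group with the following properties. It is injective on $G$, and it kills $w^k$ for every $w$ of syllable length at most $L$ whose image under the retraction $G*C\to C$ is non-trivial.
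\end{lemma}

\begin{proof}
Consider the cyclically reduced words $u$ with $2\leqslant|u|\leqslant L$ that are not proper powers and have non-trivial image in $C$. Take the symmetrised set of relators generated by the words $u^k$. Each relator has length at least $2k$.

Suppose two relators, coming from $u$ and $u'$, begin with a common piece of length greater than $2L+2$. Then their first syllables agree, and the next $2L$ syllables form a common word with periods $|u|$ and $|u'|$. By the Fine--Wilf theorem \cite{FW} this word has period $\gcd(|u|,|u'|)$. Since $u$ and $u'$ are not proper powers, the two relators coincide. So pieces have length at most $2L+2<2k/6$, and $C'(1/6)$ holds.

The quotient therefore contains $G$ and has a finite quotient injective on $G$. Every $w$ as in the statement is conjugate to an element of $C$ or to a power of some $u$, so $w^k$ is killed.
\end{proof}

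Put $k_0=600$. Taking $\ell=3$ and $L=2$ gives the following special case.
\begin{equation}\label{eq:coset}
\parbox{0.85\linewidth}{Every finite group $G$ lies in a finite group $G^+$ containing an element $z$ such that $(gz)^{k_0}=1$ for all $g\in G$.}
\end{equation}

\section{Background on cocycles and covers}\label{sec:background}

Fix a complete hyperbolic metric of finite area on $\Sigma$. Curves and $\partial Y$ are taken to be geodesic. An \emph{elevation} of a curve or subsurface to a cover is a component of its preimage. We write $d_c$ for the degree of an elevation $c$ over the corresponding curve of $\Sigma$.

Finitely generated subgroups of $\pi_1\Sigma$ are separable. Equivalently, a compact subset of a cover with finitely generated fundamental group embeds in an intermediate finite cover \cite{Scott}. Products of two finitely generated subgroups are separable as well \cite{Niblo}.

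\subsection{Cocycles}

A \emph{cocycle} $f$ on a surface, with values in a group $G$, assigns an element $f(\gamma)\in G$ to each path $\gamma$. It is multiplicative and invariant under homotopy relative to endpoints. Its restriction to the loops at a point is its \emph{holonomy}. A $G$-valued function $u$ on the surface defines a \emph{gauge transformation}, which replaces $f(\gamma)$ by $u(x)^{-1}f(\gamma)u(y)$ for paths $\gamma$ from $x$ to $y$. On a connected surface, two cocycles are gauge equivalent exactly when their holonomies are conjugate. Cocycles on two subsurfaces can be glued if they agree along the common boundary.

A \emph{wall} is a co-oriented simple closed curve or proper arc, labelled by an element of $G$. A finite system of walls defines a cocycle, provided that labels commute wherever walls cross. To evaluate it, multiply the labels met along the path, inverting those crossed negatively. Points on a wall count as lying on its negative side. Walls can also be added to any cocycle that is trivial near them.

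Dehn twists turn left. Thus $T_c$ changes a path by inserting the loop $c^{-1}$ where the path crosses the oriented curve $c$ from right to left, and the loop $c$ where it crosses from left to right.

\subsection{Configurations of curves}

Fix distinct oriented curves $a_1,\dots,a_n$. In this subsection and in Section \ref{sec:local}, either $Y$ is empty, or $Y$ is admissible and each $a_i$ crosses $\partial Y$. Fix also finitely many \emph{rungs}. A rung is a geodesic segment joining two points of one $a_i$ and transverse to $a_i$ at its ends.

A \emph{configuration} is a finite connected graph $X$, with a map to $\Sigma$, built as follows. Start with disjoint oriented circles. Each covers some $a_i$, and $i$ is called its \emph{type}. Mark at least one point on each circle and match the marked points in pairs. Each pair is either identified, forming a crossing over an intersection point of two different curves, or joined by an edge mapping to a rung.

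The configuration is \emph{$L$-long} if all arcs between consecutive marked points have length at least $L$. Any configuration can be made $L$-long by inserting extra turns around the curves.

\begin{lemma}\label{lmm:config}
Let $X$ be an $L$-long configuration, with $L$ sufficiently large in terms of the curves, the rungs and $Y$. Then $X$ embeds in a finite cover $p\colon\Sigma_1\to\Sigma$, and has there a compact regular neighbourhood $U$ with convex boundary transverse to $p^{-1}(\partial Y)$, such that $W=U\cup p^{-1}(Y)$ satisfies the following.
\begin{enumerate}
\item Each elevation of $Y$ meets $U$, if at all, in a convex disc of diameter less than $L/10$.
\item Each component of $\Sigma_1\setminus W$ has negative Euler characteristic.
\item No elevation of any $a_i$ is homotopic into $W$, apart from the circles of $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the lifts to $\HH$ of the $a_i$ and of the components of $Y$. These are convex sets with \emph{bounded overlaps}: for each $R$, the $R$-neighbourhoods of two different ones meet in a set of uniformly bounded diameter. Indeed, distinct lifts of closed geodesics have bounded overlaps, each $a_i$ crosses $\partial Y$ if $Y\neq\emptyset$, and each boundary curve of $Y$ has $Y$ on one side only.

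\step{Part 1}{The infinite cover.}

A reduced path in the universal cover $\tilde X$ maps to a chain of segments of lifts of the $a_i$, possibly separated by rungs. Consecutive segments lie in different lifts, and all but the first and last have length at least $L$. By bounded overlaps, for large $L$ these paths are quasi-geodesics with constants independent of $L$. Near a crossing or a rung the map $\tilde X\to\HH$ is injective. Hence it is an embedding, and $H=\pi_1X$ is a convex cocompact subgroup of $\pi_1\Sigma$.

Let $U$ be the neighbourhood of the convex core of $\HH/H$ of a generic radius between 1 and 2. It is a regular neighbourhood of $X$, and lies within a distance of $X$ that is bounded independently of $L$. A lift $\tilde Y$ of a component of $Y$ meets $\tilde U$ in a convex set. A long segment in this set would run close to a long segment of a lift of some $a_i$. So the diameter of the set is bounded independently of $L$. For large $L$ the set embeds in $U$, and the stabiliser of $\tilde Y$ in $H$ is trivial.

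\step{Part 2}{The finite cover.}

Only finitely many $H$-orbits of lifts $\tilde Y$ meet $\tilde U$. If $\tilde Y$ and $g\tilde Y$ lie in different orbits, then $g\notin H\cdot\textnormal{Stab}(\tilde Y)$. This product is separable, so some finite-index subgroup containing $H$ keeps all these orbits distinct. By Scott's theorem we may shrink the subgroup so that the $M$-neighbourhood of $U$ embeds in the corresponding cover $\Sigma_1$. Here $M$ is as large as we like, and is chosen after $U$. This gives (1).

\step{Part 3}{The complement.}

A component $D$ of $\Sigma_1\setminus W$ that does not touch $U$ covers a component of $\Sigma\setminus Y$, so $\chi(D)<0$. Suppose that $D$ touches $U$. In $\HH/H$, each complementary region touching $U$ has infinite area. It is a funnel if $Y$ is empty, and otherwise it contains a collar of a ray in a lift of $\partial Y$. So the area of $D$ tends to infinity with $M$. The boundary of $D$ is geodesic away from $\partial U$, so the boundary and corner terms in the Gauss--Bonnet formula are bounded in terms of $U$. Hence $\chi(D)<0$ for large $M$.

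\step{Part 4}{Other elevations.}

Suppose an elevation $c$ of some $a_i$ is homotopic into $W$. It is not homotopic into an elevation of $Y$, since it crosses $p^{-1}(\partial Y)$ when $Y\neq\emptyset$.

Suppose it is not homotopic into $U$ either. By (1), the fundamental group of the component of $W$ containing $U$ is the free product of $H$ and the groups of the elevations of $Y$ that meet $U$. So $c$ is homotopic to a cyclically reduced chain that alternates between geodesic paths in $U$ and essential geodesic loops in those elevations. Each such loop has length at least $M$, because a shorter one would lift to $\HH/H$.

In $\HH$, consecutive loops lie in different lifts $\tilde Y$. These have bounded overlaps with each other and with the lift of $U$ joining them. For large $M$ the chain is therefore a quasi-geodesic, with constants independent of $M$; this is the usual argument for combining quasiconvex subgroups, as in \cite{Gitik}. So a lift of $c$ stays boundedly close to some $\tilde Y$ for a length tending to infinity with $M$. This contradicts bounded overlaps.

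Thus $c$ is homotopic to a reduced loop in $X$. That loop contains an arc of length at least $L$ of some circle. By Part 1 and bounded overlaps, $c$ is that circle.
\end{proof}

\section{Localising the congruence topology}\label{sec:local}

Keep the notation of Lemma \ref{lmm:config}. The twist $T_{a_i}^N$ lifts to a multitwist about all elevations of $a_i$. We now show that the elevations outside $X$ can be discarded.

Suppose that $N$ is divisible by the degrees of the circles of $X$. Suppose also that each element $\lambda$ of a subgroup $\Theta_0\leq\Mcg(Y)$ has a lift $\tilde\lambda$ to $\Sigma_1$ which is the identity outside $p^{-1}(Y)$. Let $F_n$ be free on $s_1,\dots,s_n$. Define homomorphisms $\tau\colon\Theta_0*F_n\to\Mcg(\Sigma)$ and $\tau_W\colon\Theta_0*F_n\to\Mcg(W)$ by
\[
\tau(\lambda)=\lambda,\qquad \tau(s_i)=T_{a_i}^N,\qquad
\tau_W(\lambda)=\tilde\lambda,\qquad \tau_W(s_i)=\prod_{c\subset X\text{ of type }i}T_c^{N/d_c}.
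\]
A \emph{boundary path} is a path in $W$ with both endpoints on $\partial W$.

\begin{proposition}\label{prop:local}
There are such a subgroup $\Theta_0$ of finite index in $\Mcg(Y)$, and an integer $N_0\geqslant 1$, with the following property. Let $N$ be a positive multiple of $N_0$, and let $f$ be a cocycle on $W$ with values in a finite group. Then there is a principal congruence subgroup $\Delta$ such that
\[
\tau(\phi)\in\Delta\quad\Longrightarrow\quad f(\tau_W(\phi)\gamma)=f(\gamma)\ \text{ for all boundary paths }\gamma.
\]
\end{proposition}

\begin{proof}
In any cover of $\Sigma_1$, call an elevation of $a_i$ \emph{special} if it lies over a circle of $X$, and \emph{ordinary} otherwise. Steps 1 and 2 do not depend on $f$.

\step{Step 1}{A cover $\Sigma_2$ with curves detecting the ordinary elevations.}

The components of $\Sigma_1\setminus W$ are $\pi_1$-injective and have negative Euler characteristic. By subgroup separability there is a finite regular cover $\Sigma'\to\Sigma_1$ in which all their elevations have genus at least 3. Let $W'$ be the preimage of $W$.

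An ordinary elevation in $\Sigma'$ is not homotopic into $W'$. So it meets some component $D$ of $\Sigma'\setminus W'$ in an essential arc or a non-peripheral curve. In each $D$, let $\eta_D$ be the image of a non-separating curve under a high power of a pseudo-Anosov class of $D$. Then every ordinary elevation $c$ has positive geometric intersection number with some $\eta_D$.

For such a pair, apply Lemma \ref{lmm:config} on $\Sigma'$ to two circles with one crossing. This gives a finite cover in which an elevation of $c$ meets an elevation of $\eta_D$ exactly once. Let $\Sigma_2\to\Sigma'$ be a finite regular cover dominating all these covers, and let $W_2$ be the preimage of $W$.

In $\Sigma_2$, some elevation of $c$ has non-zero algebraic intersection with the full preimage of that elevation of $\eta_D$, and hence with one of its components. By regularity, every elevation of $c$ has non-zero algebraic intersection with some elevation of $\eta_D$. Orient all elevations $\eta$ of the curves $\eta_D$. We can then choose integers $m_\eta$ and an odd prime $\ell$ such that
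\begin{equation}\label{eq:nonzero}
\sum_\eta m_\eta\langle c,\eta\rangle\not\equiv0\pmod\ell\qquad\text{for every ordinary elevation }c\subset\Sigma_2.
\end{equation}
The curves $\eta$ are pairwise disjoint, and disjoint from $W_2$.

\step{Step 2}{The choice of $N_0$ and $\Theta_0$.}

Let $L_2\geqslant2$ be at least twice the number of times that any ordinary elevation crosses $\bigcup\eta$. Put $k=100\ell L_2$. Let $N_0$ be a common multiple of the numbers $3kd_c$, over all elevations $c\subset\Sigma_2$ of the $a_i$.

The classes in $\Mcg(Y)$ that preserve the monodromy of $\Sigma_2\to\Sigma$ along all paths with endpoints on $\partial Y$ form a finite-index subgroup. They have lifts to $\Sigma_1$ and $\Sigma_2$ that are the identity outside the preimage of $Y$. Let $\Theta_0$ consist of those whose lift acts trivially on $H_1(\Sigma_2;\Z/3)$.

\step{Step 3}{Extending $f$.}

Embed the target of $f$ in an alternating group $G$ whose degree exceeds both 4 and the degree of $\Sigma_2\to\Sigma'$. Pull $f$ back to $W'$.

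Cut each $D$ along $\eta_D$ and cap off the two new circles. The result has genus at least 2. In the standard presentation of its fundamental group, send the boundary loops to their prescribed holonomies and the first handle to a generating pair of $G$. Every element of $G$ is a commutator \cite{Ore}, so we can send the second handle to a pair that makes the surface relation hold, with all remaining generators sent to 1. After a gauge transformation this extends $f$ to a cocycle on $\Sigma'$. The extension is trivial near each $\eta_D$ and has holonomy group $G$ on each $D\setminus\eta_D$.

Pull this cocycle back to $\Sigma_2$. As $G$ has no proper subgroup of index less than its degree, the holonomy group is still $G$ on every elevation of $D\setminus\eta_D$. Add the curves $\eta$ as walls with labels $z^{m_\eta}$, where $z$ generates a cyclic group $C$ of order $\ell$. Finally, map $G*C$ to a finite group by Lemma \ref{lmm:sc} with $L=L_2$. Call the resulting cocycle $F$.

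Let $h$ be any homeomorphism of $\Sigma_2$ that is the identity outside the interior of $W_2$. We claim the following.
\begin{enumerate}
\item[(a)] The cocycle $F\circ h$ kills $c^k$ for every ordinary elevation $c$.
\item[(b)] If $F\circ h$ is gauge equivalent to $F$, then the two agree on all paths in $W_2$ with endpoints on $\partial W_2$.
\end{enumerate}

For (a), note that $h(c)$ crosses the curves $\eta$ exactly as $c$ does. Based next to a crossing, its holonomy in $G*C$ has syllable length at most $L_2$. Its image in $C$ is non-trivial by \eqref{eq:nonzero}. So Lemma \ref{lmm:sc} applies.

For (b), let $u$ be the gauge transformation and let $x\in\partial W_2$. The loops at $x$ in the adjacent elevation of $D\setminus\eta_D$ are fixed by $h$, and their holonomies exhaust $G$. So $u(x)$ centralises $G$. For a path $\gamma$ in $W_2$ between boundary points $x$ and $y$, we get $F(h\gamma)=F(\gamma)u(x)^{-1}u(y)$. Both $F(h\gamma)$ and $F(\gamma)$ lie in $G$. Hence $u(x)^{-1}u(y)$ lies in the centre of $G$, which is trivial.

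\step{Step 4}{Ordinary twists act trivially.}

Choose a basepoint of $\Sigma_2$ outside $W_2$ and outside thin annuli around all elevations of the $a_i$. Let $\hat\tau(\phi)$ and $\hat\tau_W(\phi)$ be the lifts of $\tau(\phi)$ and $\tau_W(\phi)$ to $\Sigma_2$ fixing the basepoint. They agree for $\phi\in\Theta_0$. Moreover $\hat\tau(s_i)=O_i\hat\tau_W(s_i)=\hat\tau_W(s_i)O_i$, where $O_i$ is the product of the twists $T_c^{N/d_c}$ about the ordinary elevations of $a_i$.

The class $O_i^{\pm1}$ changes a loop only by inserting powers of the loops $c^k$. By (a), we have $F\circ\hat\tau_W(\phi)\circ O_i^{\pm1}=F\circ\hat\tau_W(\phi)$ on $\pi_1\Sigma_2$ for every $\phi$. Induction on the length of $\phi$, multiplying on the right, gives
\begin{equation}\label{eq:same}
F\circ\hat\tau(\phi)=F\circ\hat\tau_W(\phi)\quad\text{on }\pi_1\Sigma_2 .
\end{equation}

\step{Step 5}{The congruence subgroup.}

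Take a finite-index characteristic subgroup $K\leq\pi_1\Sigma$ that lies in $\pi_1\Sigma_2$, in $\ker F$, and in the kernel of $\pi_1\Sigma_2\to H_1(\Sigma_2;\Z/3)$. Let $\Delta$ be the corresponding principal congruence subgroup.

If $\tau(\phi)\in\Delta$, then modulo $K$ the automorphism $\hat\tau(\phi)$ of $\pi_1\Sigma_2$ is conjugation by some $g\in\pi_1\Sigma$. This $g$ normalises $\pi_1\Sigma_2$, so it defines a deck transformation. By Step 2, $\hat\tau(\phi)$ acts trivially on $H_1(\Sigma_2;\Z/3)$, and hence so does the deck transformation. By Serre's lemma \cite[Theorem 6.9]{FM}, applied after filling in the punctures, the deck transformation is trivial. So $g\in\pi_1\Sigma_2$.

Thus $F\circ\hat\tau(\phi)$ is conjugate to $F$ on $\pi_1\Sigma_2$. By \eqref{eq:same} we may apply (b) with $h=\hat\tau_W(\phi)$. Projecting to $W$ finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:free}}\label{sec:free}

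We use two elevations of $a$ that run side by side through many elevations of $Y$. The group $\Theta$ controls the holonomy along the region between them. Twisting then records a conjugate of a fixed letter, and the conjugating element depends on that holonomy.

\subsection{The ladder}

Orient $a$. Number the parallel classes containing at least three arcs of $a\cap Y$ by $e=1,\dots,r$. Each class contains two equally oriented arcs $\alpha_e,\alpha_e'$. Name them so that the rectangle between them, called the \emph{strip}, lies on the left of $\alpha_e$ and on the right of $\alpha_e'$. Choose a rung across each strip.

Put $m=k_0r$. Let $X$ consist of two circles $c,c'$ over $a$, joined by $m$ rungs that occur in the same cyclic order on both. The $j$-th rung has class $e\equiv j\pmod r$, and joins $\alpha_e$ on $c$ to $\alpha_e'$ on $c'$. Make $X$ long and apply Lemma \ref{lmm:config}. Then $U$ is an annulus with $m$ holes, and the holes lie between $c$ and $c'$.

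Let $Y_j$ be the elevation of $Y$ containing the $j$-th rung. Call the $Y_j$ \emph{active} and all other elevations of $Y$ \emph{passive}. By Lemma \ref{lmm:config}(1), the $Y_j$ are distinct. Also $Y_j$ meets $X$ only in its rung and the two sides of its strip, and the part of $Y_j\cap U$ between $c$ and $c'$ is that strip. So $Y_j$ misses the boundaries of the holes.

The two ends of this strip extend to arcs of $\partial Y_j$ that cut across $U$. Call the part of $U$ between the arc where $c$ leaves $Y_j$ and the arc where it enters $Y_{j+1}$ the $j$-th \emph{block}, for $j\in\Z/m$. Each block contains one hole. Let $h_j\subset U$ be a curve parallel and very close to the boundary of that hole. Let $P$ be the planar surface bounded by $c$, $c'$ and the $h_j$. A passive elevation meets $U$ in a connected set disjoint from the $Y_j$, so it meets at most one of the curves $h_j$.

Take $\Theta_0$ and $N_0$ from Proposition \ref{prop:local}, and write $t$ for the generator $s_1$. Let $\Theta\leq\Theta_0$ consist of those $\mu$ such that the loop $\tilde\mu(\gamma)\gamma^{-1}$ vanishes in $H_1(p^{-1}(Y);\Z/k_0)$ for every path $\gamma$ in $p^{-1}(Y)$ with endpoints on its boundary. This subgroup has finite index. Fix a positive multiple $N$ of $N_0$.

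\subsection{The main argument}

\begin{proposition}\label{prop:free}
Let $\rho$ be a homomorphism from the abstract free product $\Theta*\langle t\rangle$ to a finite group $B$. If $\Theta\cap\ker\rho$ is a congruence subgroup of $\Theta$, then $\tau^{-1}(\Delta)\cap(\Theta*\langle t\rangle)\subseteq\ker\rho$ for some principal congruence subgroup $\Delta$.
\end{proposition}

\begin{proof}
\step{Step 1}{The finite groups.}

Choose a finite characteristic quotient $q\colon\pi_1\Sigma\to Q$ such that $\rho$ kills every element of $\Theta$ that is trivial in $\Out(Q)$. Extend $q$ to a cocycle on $\Sigma$. Every path in $Y$ with endpoints on $\partial Y$ is homotopic into $\partial Y\cup\bigcup_e\alpha_e$, because the arcs fill. So if $q(\lambda\alpha_e)=q(\mu\alpha_e)$ for all $e$, then $q\circ\lambda=q\circ\mu$ on loops based outside $Y$, and $\rho(\lambda)=\rho(\mu)$.

Take $Q^+$ and $z_1\in Q^+$ from \eqref{eq:coset}, and put $G_1=(Q^+)^r$. For $\lambda\in\Theta$ and $j\equiv e\pmod r$, let $x_j(\lambda)\in G_1$ have $e$-th coordinate $q(\lambda\alpha_e)z_1$ and all other coordinates trivial. Put $v(\lambda)=x_1(\lambda)\cdots x_r(\lambda)$. Then
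\begin{equation}\label{eq:ladder}
x_1(\lambda)\cdots x_m(\lambda)=1,\qquad\text{and}\qquad v(\lambda)=v(\mu)\ \Longrightarrow\ \rho(\lambda)=\rho(\mu).
\end{equation}

In the free product $G_1*\langle s\rangle$, with $s$ of infinite order, the elements $gs^Ng^{-1}$ for $g\in G_1$ freely generate a free group $E$. Define $\theta\colon E\to B$ by sending $gs^Ng^{-1}$ to $\rho(\lambda t\lambda^{-1})$ if $g=v(\lambda)$ for some $\lambda$, and to 1 otherwise. This is well defined by \eqref{eq:ladder}.

Finitely generated subgroups of virtually free groups are separable. So $G_1*\langle s\rangle$ has a finite quotient $G_2$ in which $G_1$ embeds and whose kernel meets $E$ inside $\ker\theta$. Take $G_2^+$ and $z_2\in G_2^+$ from \eqref{eq:coset}.

\step{Step 2}{A family of cocycles.}

Choose proper arcs $\beta,\beta'$ of $U$ in block $r$ that avoid $p^{-1}(Y)$ and meet $X$ once, in $c$ and $c'$ respectively. To find them, take an arc of $U\cap p^{-1}(\partial Y)$ crossing the middle of the relevant long edge, and push it slightly off $p^{-1}(Y)$. Choose in the same way an arc $\beta_0$ in block 0 that crosses $c$.

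Let $\lambda\in\Theta$, and let $\kappa=(\kappa_j)_{j\in\Z/m}$ be a tuple in $G_2$ with $\kappa_r\in\langle s\rangle$. We define a $G_2^+$-valued cocycle $f_{\lambda,\kappa}$ on $W$.

On $Y_j$, with $j\equiv e\pmod r$, pull back $q\circ\lambda$ and place it in the $e$-th factor of $G_1$. Apply a gauge transformation that makes it trivial along the arcs of $\partial Y_j\cap U$ and gives it the value $x_j(\lambda)$ along the strip. Since $\lambda$ fixes $\partial Y$, one gauge transformation works for all $\lambda$.

Outside the active elevations, use the following walls.
\begin{itemize}
\item The arcs $\beta$ and $\beta'$, co-oriented along $c$ and $c'$, with labels $s^{d_c}$ and $s^{-d_{c'}}$.
\item The curves $h_j$, co-oriented out of $P$, with labels $\kappa_j$.
\item For each arc in which the boundary of a hole meets a passive elevation, a parallel arc just outside $U$, co-oriented away from $U$, with label $z_2$.
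\end{itemize}
The only walls that cross are $h_r$ with $\beta$ and $\beta'$, and their labels commute.

\step{Step 3}{The action of $\Theta$.}

In a passive elevation, the walls come in parallel pairs labelled $\kappa_j$ and $z_2$, for a single $j$. So the holonomy group there is conjugate into $\langle\kappa_jz_2\rangle$. By \eqref{eq:coset}, this cyclic group has order dividing $k_0$. By the definition of $\Theta$, the lift $\tilde\mu$ of $\mu\in\Theta$ preserves the value of the cocycle on every path in that elevation with endpoints on its boundary. On an active elevation, $\tilde\mu$ replaces $q\circ\lambda$ by $q\circ\lambda\mu$. Therefore, on boundary paths,
\begin{equation}\label{eq:mu}
f_{\lambda,\kappa}\circ\tau_W(\mu)=f_{\lambda\mu,\kappa}.
\end{equation}

\step{Step 4}{The action of $t$.}

Inside $P$, the cocycle picks up $x_j(\lambda)$ along the $j$-th strip and powers of $s$ at $\beta,\beta'$, and nothing else. By \eqref{eq:ladder} there are elements $\sigma_j(\lambda)\in G_2$, for $j\in\Z/m$, with
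\[
\sigma_r(\lambda)=s^N,\qquad \sigma_{j-1}(\lambda)=x_j(\lambda)\sigma_j(\lambda)x_j(\lambda)^{-1}.
\]
In particular $\sigma_0(\lambda)=v(\lambda)s^Nv(\lambda)^{-1}$. These elements extend to a function $\sigma$ on $P$, equal to $\sigma_j(\lambda)$ in block $j$, such that
\begin{equation}\label{eq:parallel}
\sigma(x)f_{\lambda,\kappa}(\gamma)=f_{\lambda,\kappa}(\gamma)\sigma(y)\quad\text{for paths $\gamma$ in $P$ from $x$ to $y$.}
\end{equation}
Based at a point $x$, the loop $c^{N/d_c}$ has holonomy $\sigma(x)$, and the loop $(c')^{N/d_{c'}}$ has holonomy $\sigma(x)^{-1}$.

The surface $P$ lies on the left of $c$ and on the right of $c'$. So $\tau_W(t)$ inserts $\sigma^{-1}$ where a path enters $P$ across $c$ or $c'$, and inserts $\sigma$ where it leaves across $c$ or $c'$. Use \eqref{eq:parallel} to slide these letters along each passage through $P$. They cancel, or they come to rest at the walls $h_j$. Hence, on boundary paths,
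\begin{equation}\label{eq:t}
f_{\lambda,\kappa}\circ\tau_W(t)=f_{\lambda,\kappa'},\qquad\text{where }\kappa_j'=\sigma_j(\lambda)^{-1}\kappa_j .
\end{equation}
Note that $\kappa_r'$ again lies in $\langle s\rangle$.

\step{Step 5}{Reading off $\rho$.}

Let $f=f_{1,1}$, and take $\Delta$ from Proposition \ref{prop:local}. Write an element of $\Theta*\langle t\rangle$ as
\[
\phi=(\lambda_1t^{n_1}\lambda_1^{-1})\cdots(\lambda_lt^{n_l}\lambda_l^{-1})\,\lambda .
\]
By \eqref{eq:mu} and \eqref{eq:t}, we have $f\circ\tau_W(\phi)=f_{\lambda,\kappa}$ on boundary paths, where
\[
\kappa_0^{-1}=\prod_{i=1}^l v(\lambda_i)s^{Nn_i}v(\lambda_i)^{-1}.
\]

Suppose that $\tau(\phi)\in\Delta$, so that $f_{\lambda,\kappa}$ and $f$ agree on boundary paths. Evaluating on $\beta_0$ gives $\kappa_0=1$. By the choice of $G_2$, the element of $E$ displayed above lies in $\ker\theta$. This says that $\rho(\phi\lambda^{-1})=1$.

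Now evaluate on a boundary path that runs just to the right of $c$, from block 0 to block $r$, and stops before $\beta$. This gives $v(\lambda)=v(1)$, so $\rho(\lambda)=1$ by \eqref{eq:ladder}. Hence $\rho(\phi)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:free}]
The principal congruence subgroups intersect trivially \cite{Grossman}. So a non-trivial $\phi\in\Theta*\langle t\rangle$ survives in $\bar\Theta*\langle t\rangle$ for some congruence quotient $\bar\Theta$ of $\Theta$. It then survives in a finite quotient of this virtually free group. Proposition \ref{prop:free} shows that $\tau(\phi)\neq1$, which proves (1). The ``if'' direction of (2) is Proposition \ref{prop:free}, and the other direction is immediate.
\end{proof}

\section{Proof of Theorem \ref{thm:twists}}\label{sec:twists}

In this section $Y$ is empty and there are no rungs, so $W=U$. Adding a curve to the list replaces $A$ by a group that retracts onto it, and the conclusion passes to retracts. So we may assume that $n\geqslant2$ and that $a_n$ crosses all the other curves. Put $V=\{1,\dots,n\}$, and let $V_i$ be the set of $j\neq i$ such that $a_j$ crosses $a_i$.

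\subsection{A labelled configuration}

\begin{lemma}\label{lmm:labels}
There are arbitrarily long configurations $X$ with a locally constant labelling of $W\setminus X$ by subsets of $V$ such that:
\begin{enumerate}
\item crossing a circle of type $i$ changes the label exactly by adding or removing $i$;
\item every circle of type $i$ has an edge whose two adjacent labels are disjoint from $V_i$;
\item the labels $\emptyset$ and $V$ both occur.
\end{enumerate}
\end{lemma}

\begin{proof}
Orient the curves, and choose a point $p_{ij}=p_{ji}\in a_i\cap a_j$ for each crossing pair. Put $\sigma_{ij}=1$ if $a_i$ crosses $a_j$ from right to left at $p_{ij}$, and $\sigma_{ij}=-1$ otherwise.

For $J\subseteq V\setminus(V_i\cup\{i\})$, consider the cube graph whose vertices are the sets $J\cup J'$ with $J'\subseteq V_i$. Two vertices are adjacent if they differ in one element. Choose a circuit that traverses each edge once in each direction. Take two circles of type $i$, named $(i,J,\epsilon)$ for $\epsilon=\pm1$, each modelled on this circuit. Marked points correspond to steps of the circuit, and each arc between them carries the vertex $I$ visited between those steps. Call the left side of the circle \emph{positive} if $\epsilon=1$, and the right side positive if $\epsilon=-1$.

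For each crossing pair $\{i,j\}$, each $I\subseteq V\setminus\{i,j\}$ and each pair of signs $\epsilon,\epsilon'$, form a crossing over $p_{ij}$ by identifying the following two points.
\begin{itemize}
\item On $(i,I\setminus V_i,\epsilon)$, take the step $I\to I\cup\{j\}$ if $\sigma_{ij}\epsilon'=1$, and the reverse step otherwise.
\item On $(j,I\setminus V_j,\epsilon')$, take the step $I\to I\cup\{i\}$ if $\sigma_{ji}\epsilon=1$, and the reverse step otherwise.
\end{itemize}
Every marked point is used exactly once. Map each arc forwards along its curve, making it as long as required. Every circle of type $i<n$ crosses both circles of type $n$, so the graph is connected.

Along an arc of type $i$ carrying $I$, label the positive side by $I\cup\{i\}$ and the other side by $I$. The signs were chosen so that a circle gains the index $j$ exactly when it enters the positive side of a circle of type $j$. So at each crossing the two circles assign the same labels to the four corners, and (1) holds. An arc carrying $J$ satisfies (2). The circles of type $n$ visit all subsets of $V\setminus\{n\}$, which gives (3).
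\end{proof}

\subsection{The main argument}

\begin{proof}[Proof of Theorem \ref{thm:twists}]
Apply Lemma \ref{lmm:config} and Proposition \ref{prop:local} to such a configuration, and let $N$ be a positive multiple of $N_0$. Both $\tau$ and $\tau_W$ factor through $A$.

\step{Step 1}{A cocycle that records $A$.}

For each circle $c=(i,J,\epsilon)$, take a proper arc of $W$ that meets $X$ once, in an edge of $c$ as in Lemma \ref{lmm:labels}(2). Choose these arcs disjoint. Co-orient each along its circle and give it the label $s_i^{\epsilon d_c}$. These walls define an $A$-valued cocycle $f$, and the holonomy of $c$ is $s_i^{\epsilon d_c}$.

For $I\subseteq V$, let $v_I\colon A\to A$ be the endomorphism sending $s_i$ to $s_i^N$ if $i\in I$, and to 1 otherwise. We claim that if a boundary path $\gamma$ starts at label $I$ and ends at label $I'$, then
\begin{equation}\label{eq:register}
f(\tau_W(\phi)\gamma)=v_I(\phi)\,f(\gamma)\,v_{I'}(\phi)^{-1}\qquad\text{for all }\phi\in A.
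\end{equation}
The elements $\phi$ for which this holds for all $\gamma$ form a subgroup, so we may take $\phi=s_i$. The twist inserts $s_i^{-N}$ where the label along $\gamma$ gains $i$, and $s_i^N$ where it loses $i$. While the label contains $i$, the path can cross a wall of type $j$ only if $i\notin V_j$. In that case $s_j$ commutes with $s_i$. So the inserted letters cancel in pairs, apart from those that slide to the ends of the path. This proves \eqref{eq:register}.

\step{Step 2}{Extracting roots.}

Let $\rho\colon A\to B$ be a homomorphism to a finite group. We claim that there are a finite group $G\geq B$ and a homomorphism $\rho'\colon A\to G$ with $\rho'\circ v_V=\rho$.

Fix $i$, and embed $B$ diagonally in $B^N\rtimes\Z/N$, where a generator $\omega$ of $\Z/N$ permutes the coordinates cyclically. The element $(\rho(s_i),1,\dots,1)\omega$ is an $N$-th root of $\rho(s_i)$. It commutes with every element of $B$ that commutes with $\rho(s_i)$. So replacing $\rho(s_i)$ by this root gives another homomorphism from $A$. Doing this for each $i$ in turn proves the claim.

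\step{Step 3}{Conclusion.}

Apply Proposition \ref{prop:local} to $\rho'\circ f$, obtaining $\Delta$. Use \eqref{eq:register} for a boundary path from label $V$ to label $\emptyset$. If $\tau(\phi)\in\Delta$, we find that $\rho(\phi)=\rho'(v_V(\phi))=1$. Thus every finite-index subgroup of $A$ contains $\tau^{-1}(\Delta)$ for some $\Delta$. As $A$ is residually finite, $\tau$ is injective on $A$, and its image has CSP.
\end{proof}

\section{Applications: gluing overlapping subsurfaces}\label{sec:applications}

We first check that the hypothesis of Theorem \ref{thm:free} is easy to satisfy.

\begin{lemma}\label{lmm:generic}
Let $Y$ be admissible, $\psi\in\Mcg(\Sigma)$ pseudo-Anosov, and $b$ an essential curve. Then $\psi^i(b)$ triply fills $Y$ for all large $i$.
\end{lemma}

\begin{proof}
The attracting geodesic lamination of $\psi$ is minimal and filling, and has no isolated leaves. So its arcs in $Y$ fill $Y$ and fall into finitely many parallel classes, each of which is infinite. Choose three arcs in each class. Every Hausdorff limit of the curves $\psi^i(b)$ contains the lamination. So for large $i$ the curve $\psi^i(b)$ has an arc close to each chosen one.
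\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:free}]
Let $\Lambda$ be either of the two groups. Its free product decomposition follows from Theorem \ref{thm:free}(1). Let $\rho$ be a homomorphism from $\Lambda$ to a finite group.

Since the $\Lambda_j$ have CSP, there is a congruence quotient $\Theta\to\bar\Theta$ such that, on each factor $t^j\Lambda_jt^{-j}$ of $\Lambda$, the map $\rho$ factors through the image $\bar\Lambda_j$ of $\Lambda_j$. The image $\bar\Lambda$ of $\Lambda$ in $\bar\Theta*\langle t\rangle$ is the corresponding free product, with $\bar\Lambda_j$ in place of $\Lambda_j$. So $\rho$ factors through $\bar\Lambda$.

The group $\bar\Theta*\langle t\rangle$ is virtually free and $\bar\Lambda$ is finitely generated. Hence some finite-index normal subgroup meets $\bar\Lambda$ inside the kernel of $\rho$. By Theorem \ref{thm:free}(2), its preimage in $\langle\Theta,t\rangle$ is a congruence subgroup. So $\ker\rho$ is a congruence subgroup of $\Lambda$.
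\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:genus2}]
The subgroup $\Mcg(Y)\leq\Mcg(\Sigma)$ has CSP by \cite{Boggi09} and \cite[Theorem 8]{Klukowski}. By Lemma \ref{lmm:generic}, a high pseudo-Anosov iterate of any curve gives a curve $a$ that triply fills $Y$ and fills $\Sigma$ together with $\partial Y$. By Corollary \ref{cor:free}, the group $\Theta*\langle T_a^N\rangle$ has CSP. It contains $T_a^NT_{\partial Y}^{-M}$ for some $M\geqslant1$. This class is pseudo-Anosov by Thurston's construction \cite[Section 14.1]{FM}.
\end{proof}

\end{document}
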